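\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title[A short proof of the injectivity theorem]
{A short proof of the injectivity theorem for pseudo-effective line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Fujino--Matsumura injectivity theorem on compact K\"ahler manifolds, for metrics with arbitrary singularities. We work with one form, which is harmonic for the singular metric itself, and we smooth the metric only by convolution on coordinate balls. The proof needs no equisingular approximation, no complete K\"ahler metrics on Zariski open sets, and no uniform estimates for \v Cech cochains.
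\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Koll\'ar's injectivity theorem \cite{kollar} extends the Kodaira vanishing theorem to semiample line bundles, and its first proof used Hodge theory. Enoki \cite{enoki} found a brief analytic proof, valid for semipositive line bundles on compact K\"ahler manifolds. The Bochner--Kodaira--Nakano identity shows that the product of a harmonic form and a holomorphic section is harmonic, so the product is exact only when it vanishes. Singular metrics were brought into this argument by Fujino \cite{fujino} and Matsumura \cite{mat1}, among others, and this work led to the following theorem.

\begin{thm}[{Fujino--Matsumura: \cite[Theorem A]{fm}}]\label{thm-fm}
On a compact K\"ahler manifold $X$, consider holomorphic line bundles $F$ and $M$, a singular Hermitian metric $h$ on $F$, and a smooth Hermitian metric $h_M$ on $M$. Suppose that there is $t>0$ with
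\[
\ii\Theta_h(F)\geq t\ii\Theta_{h_M}(M)\geq 0.
\]
Then, for all $q$ and all $0\neq s\in H^0(X,M)$, the multiplication map
\begin{equation}\label{eq-map}
\times s\colon H^q(X,K_X\otimes F\otimes\J(h))\to
H^q(X,K_X\otimes F\otimes\J(h)\otimes M)
\end{equation}
is injective.
\end{thm}

The obstacle to Enoki's argument is that $h$ need not be smooth on any open set. In \cite{fm}, $h$ is replaced by the equisingular approximations $h_\varepsilon$ of Demailly, Peternell, and Schneider \cite{dps}, whose construction rests on the Ohsawa--Takegoshi theorem. Each $h_\varepsilon$ is smooth on its own Zariski open set, which is given a family of complete K\"ahler metrics. One then follows a two-parameter family of harmonic forms through two weak limits, and obtains uniformly bounded solutions of $\dbar$-equations by way of \v Cech cochains. A relative version appears in \cite{mat2}.

Theorem \ref{thm-fm} also follows from the extension theorems of Cao, Demailly, and Matsumura \cite{cdm} and of Zhou and Zhu \cite{zz}. These authors solve $\dbar$-equations up to an error by a twisted $L^2$ estimate. They too use a global regularization theorem and complete K\"ahler metrics on complements of analytic sets. More recently, Qing and Zhou \cite{qz} extended Takegoshi's harmonic theory \cite{takegoshi} to pseudo-effective line bundles and obtained an injectivity theorem. They build on the hard Lefschetz theorem of \cite{dps} and \cite{wu}, which is proved there by equisingular approximation.

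In this paper, we carry out Enoki's argument for $h$ itself, with a fixed K\"ahler form and with no global approximation of $h$.

\subsection{Main results}

We prove Theorem \ref{thm-fm} in the following form.

\begin{theorema}[Injectivity]\label{thmA}
Let $X$, $(F,h)$, and $(M,h_M)$ be as in the first sentence of Theorem \ref{thm-fm}. Suppose that there is $t>0$ with
\[
\ii\Theta_h(F)\geq 0\quad\text{and}\quad
\ii\Theta_h(F)\geq t\ii\Theta_{h_M}(M).
\]
Then \eqref{eq-map} is injective for all $q$ and all $0\neq s\in H^0(X,M)$.
\end{theorema}

\begin{rem}
Theorem \ref{thmA} contains Theorem \ref{thm-fm}, since we have only dropped the semipositivity of $h_M$. The statement is known in this generality and beyond (see \cite[Theorem 2.1]{zz}). Our contribution is the proof.
\end{rem}

We call a $\dbar$-closed $L^2$ form $h$-harmonic if it is orthogonal to the $\dbar$-exact ones (see Definition \ref{def-harm}). The operator $D'^*=\ii[\Lambda,\dbar]$ does not involve the metric on $F$, so it can be applied to such a form in the sense of currents. The next inequality is all we need to know about $h$-harmonic forms.

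\begin{theorema}[Bochner inequality]\label{thmB}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $(F,h)$ be a singular Hermitian line bundle with $\ii\Theta_h(F)\geq0$. Let $\gamma$ be a continuous real $(1,1)$-form with $\ii\Theta_h(F)\geq\gamma$. If $u$ is an $h$-harmonic $F$-valued $(n,q)$-form with $q\geq1$, then $D'^*u$ is $L^2$ with respect to $h$, and
\[
\|D'^*u\|_h^2+\lla\gamma\wedge\Lambda u,u\rra_h\leq0.
\]
\end{theorema}

Theorem \ref{thmB} can be proved one coordinate ball at a time. Cutting off by functions $\theta_j$ with $\sum\theta_j^2=1$ adds the same error to both sides of the Bochner--Kodaira--Nakano identity, and on a ball, convolution smooths $h$ with no loss of positivity in the limit. Theorem \ref{thmA} then follows by pairing $u$ with two explicit exact forms. Apart from elementary functional analysis, we use only the textbook facts in Section \ref{sec2}, which the proof in \cite{fm} also requires.

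\begin{rem}[Sources of the method]\label{rem-sources}
(1) The work closest to Theorem \ref{thmB} is that of Chen, Shao, Wang, and Zhou on the growth of cohomology. In \cite[Proposition 3.1]{cswz}, they prove a Siu-type $\partial\dbar$-inequality for $h$-harmonic forms by local smoothing, and their argument yields the case $\gamma=0$ of Theorem \ref{thmB}. It uses an approximation result, \cite[Lemma A.1]{cswz}, of the same kind as our Lemma \ref{lem-approx}. Thus local smoothing of harmonic forms is not new here. We keep the curvature term, which injectivity requires, and give a direct proof from the ordinary Bochner--Kodaira--Nakano identity.

(2) The case $\gamma=0$ says that $*u$ is holomorphic, which gives the hard Lefschetz theorem of \cite{dps}. This holomorphicity is also proved in \cite{qz}; compare \cite{wu}. We know \cite{qz} only through the accounts in \cite[Section 2.2]{qzz} and \cite[Sections 1 and 3]{watanabe}, and its deduction of injectivity may overlap with Section \ref{sec5}.

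(3) The partition $\sum\theta_j^2=1$ is the IMS localization used for Schr\"odinger operators \cite[Section 3.1]{cfks}. The proof of Lemma \ref{lem-approx} adapts the monotone convergence argument for quadratic forms (see \cite{simon}). Section \ref{sec5} follows Enoki's strategy, and its first step is modeled on Takegoshi's identity $(\dbar\Phi)^*u=0$ for plurisubharmonic $\Phi$ \cite{takegoshi}.

None of the results mentioned in this remark is assumed below.
\end{rem}

All manifolds are connected, as in \cite{fm}. Section \ref{sec2} fixes the notation and states the standard facts. Section \ref{sec3} approximates a harmonic form on a ball. Theorems \ref{thmB} and \ref{thmA} are proved in Sections \ref{sec4} and \ref{sec5}, respectively. Section \ref{sec6} adds a Nakano semipositive vector bundle.

\section{Preliminaries}\label{sec2}

From now on, $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, and $\Lambda$ is the pointwise adjoint of $\omega\wedge\bullet$. Derivatives are taken in the sense of currents.

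\begin{defn}[Singular metrics and multiplier ideals]
In a local holomorphic frame $e$ of $F$, we write $|e|_h^2=e^{-\varphi}$ with $\varphi\in L^1_{\mathrm{loc}}$, so that $\ii\Theta_h(F)=\deldel\varphi$. All our metrics have curvature bounded below by a smooth form. After a change on a null set, $\varphi$ is therefore locally the sum of a plurisubharmonic function and a smooth one, and it is plurisubharmonic if $\ii\Theta_h(F)\geq0$. The sheaf $\J(h)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable.
\end{defn}

\begin{defn}[Harmonic forms]\label{def-harm}
Let $L^{p,q}_h$ be the Hilbert space of measurable $F$-valued $(p,q)$-forms $a$ with
$\|a\|_h^2:=\int_X|a|_h^2\,dV_\omega<\infty$.
We denote its inner product by $\lla\bullet,\bullet\rra_h$. Since $\varphi$ is locally bounded above, $L^{p,q}_h$ embeds continuously in the usual $L^2$ space. Hence
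\[
\D^q_h:=\{w\in L^{n,q}_h\mid\dbar w\in L^{n,q+1}_h\}
\]
is a Hilbert space for the graph norm. A form $u\in L^{n,q}_h$ is \emph{$h$-harmonic} if
\begin{equation}\label{eq-harm}
\dbar u=0\quad\text{and}\quad
\lla\dbar w,u\rra_h=0\ \text{ for all }w\in\D^{q-1}_h.
\end{equation}
\end{defn}

\begin{lem}\label{lem-dolbeault}
The complex $(\D^\bullet_h,\dbar)$ computes $H^\bullet(X,K_X\otimes F\otimes\J(h))$, and \eqref{eq-map} is induced by $s\colon\D^\bullet_h\to\D^\bullet_{hh_M}$. Every class has an $h$-harmonic representative.
\end{lem}

\begin{proof}
On a ball, a $\dbar$-closed $(n,q)$-form with $q\geq1$ that is $L^2$ for a plurisubharmonic weight is $\dbar$ of a form that is $L^2$ for the same weight \cite[Theorem 4.4.2]{hormander}. So the sheaf version of $\D_h^\bullet$ is a fine resolution of $K_X\otimes F\otimes\J(h)$ (see \cite[proof of (5.11)]{dem-am}). The same holds for $(F\otimes M,hh_M)$, and multiplication by $s$ is a morphism of these resolutions. This gives the first assertion.

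The sheaf $\J(h)$ is coherent \cite[(5.7)]{dem-am}. By the Cartan--Serre finiteness theorem, $\dbar\D^{q-1}_h$ thus has finite codimension in the Hilbert space $\ker\dbar\subset L^{n,q}_h$. By the open mapping theorem, a bounded operator between Hilbert spaces with finite-dimensional cokernel has closed range. We may therefore subtract from any representative its orthogonal projection to $\dbar\D^{q-1}_h$.
\end{proof}

Next we record some linear algebra. Let $a$ be an $F$-valued $(n,q)$-form and $\gamma$ a real $(1,1)$-form. At a point, choose coordinates with $\omega=\ii\sum dz_j\wedge d\bar z_j$ and $\gamma=\ii\sum\lambda_j\,dz_j\wedge d\bar z_j$, and write $a=\sum_Ja_J\,dz_1\wedge\dots\wedge dz_n\wedge d\bar z_J$. Then
\begin{equation}\label{eq-eigen}
\langle\gamma\wedge\Lambda a,a\rangle=\sum_J\Big(\sum_{j\in J}\lambda_j\Big)|a_J|^2,
\end{equation}
which is nonnegative if $\gamma\geq0$. For a $1$-form $\xi$, let $\xi^*$ be the pointwise adjoint of $\xi\wedge\bullet$; it does not depend on the metric on $F$. For a smooth real function $\theta$, we have
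\begin{gather}
\langle\ii\partial\theta\wedge\dbar\theta\wedge\Lambda a,a\rangle=|(\dbar\theta)^*a|^2,\label{eq-rankone}\\
|\dbar\theta\wedge a|^2+|(\dbar\theta)^*a|^2=|(\partial\theta)^*a|^2.\label{eq-clifford}
\end{gather}
Indeed, \eqref{eq-rankone} is the rank one case of \eqref{eq-eigen}. For \eqref{eq-clifford}, apply $|\xi\wedge a|^2+|\xi^*a|^2=|\xi|^2|a|^2$ to $\xi=\dbar\theta$ and to $\xi=\partial\theta$, and note that $\partial\theta\wedge a=0$.

Finally, let $g$ be a \emph{smooth} metric on $F$ over a coordinate ball $B$, with Chern connection $D'+\dbar$. Let $D'^*$ and $\dbar^*_g$ be the formal adjoints. The K\"ahler identity
\begin{equation}\label{eq-kahler}
D'^*=\ii(\Lambda\dbar-\dbar\Lambda)
\end{equation}
shows that $D'^*$ is independent of $g$ and is defined on all of $X$. For $\theta$ as above,
\begin{equation}\label{eq-leibniz}
\dbar^*_g(\theta a)=\theta\,\dbar^*_ga-(\dbar\theta)^*a,\qquad
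D'^*(\theta a)=\theta D'^*a-(\partial\theta)^*a.
\end{equation}

\begin{lem}[Bochner--Kodaira--Nakano identity]\label{lem-bkn}
Let $a$ be an $F$-valued $(n,q)$-form with compact support in $B$. If $a$, $\dbar a$, and $\dbar^*_ga$ are $L^2$, then so is $D'^*a$, and
\[
\|D'^*a\|_g^2+\lla\ii\Theta_g(F)\wedge\Lambda a,a\rra_g
=\|\dbar a\|_g^2+\|\dbar^*_ga\|_g^2.
\]
\end{lem}

\begin{proof}
For smooth $a$, this identity and \eqref{eq-kahler} are in \cite[Chapter VII, \S1]{dem-book}. In general, the mollifications of $a$ converge to $a$ in the graph norms of $\dbar$ and $\dbar^*_g$ by Friedrichs' lemma \cite[Chapter VIII, \S3]{dem-book}. The identity for their differences shows that their images under $D'^*$ converge in $L^2$ as well, so we can pass to the limit.
\end{proof}

\section{Approximation lemma}\label{sec3}

In this section, we assume that $\ii\Theta_h(F)\geq0$. We fix a coordinate ball $B$ that is relatively compact in a chart on which $F$ is trivial, and we let $\varphi$ be the plurisubharmonic weight of $h$ on that chart.

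Convolution with standard radial kernels gives smooth functions $\varphi_1\geq\varphi_2\geq\cdots$ near $\overline B$ that converge pointwise to $\varphi$. We write $\|\bullet\|_\nu$, $\lla\bullet,\bullet\rra_\nu$, and $\dbar^*_\nu$ for the norm, inner product, and formal adjoint on $B$ defined by $e^{-\varphi_\nu}$, and $\|\bullet\|_{h,B}$ for the norm on $B$ defined by $h$. Each $\|\bullet\|_\nu$ is equivalent to the unweighted norm of $L^2(B)$. By monotone convergence, $\|a\|_\nu$ increases to $\|a\|_{h,B}$ for every measurable form $a$.

\begin{lem}\label{lem-fatou}
Suppose that forms $a_\nu\in L^2(B)$ converge to $a$ as currents on $B$, and that $C:=\liminf\|a_\nu\|_\nu$ is finite. Then $a\in L^2(B)$ and $\|a\|_{h,B}\leq C$.
\end{lem}

\begin{proof}
Fix $\mu$. Since $\|a_\nu\|_\mu\leq\|a_\nu\|_\nu$ for $\nu\geq\mu$, we have $|\lla a,b\rra_\mu|\leq C\|b\|_\mu$ for every test form $b$. Hence $a\in L^2(B)$ and $\|a\|_\mu\leq C$. Now let $\mu\to\infty$.
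\end{proof}

The next lemma says that an $h$-harmonic form is close to forms that are almost harmonic for the smooth weights.

\begin{lem}\label{lem-approx}
Let $u$ be an $h$-harmonic $(n,q)$-form with $q\geq1$. After passing to a subsequence of $\{\varphi_\nu\}$, there are $(n,q)$-forms $u_\nu\in L^2(B)$ with
\[
\dbar u_\nu=0,\qquad\|\dbar^*_\nu u_\nu\|_\nu\to0,\qquad\|u-u_\nu\|_\nu\to0.
\]
\end{lem}

\begin{proof}
Let $G$ be the closure in $L^2(B)\oplus L^2(B)$ of the space of pairs $(w,\dbar w)$, where $w$ is a smooth $(n,q-1)$-form with compact support in $B$. Every element of $G$, extended by zero, is a pair of the form $(w,\dbar w)$ on all of $X$.

Let $(w_\nu,\dbar w_\nu)$ be the orthogonal projection of $(0,u|_B)$ to $G$ with respect to $\lla\bullet,\bullet\rra_\nu$, and put $u_\nu:=u-\dbar w_\nu$ on $B$. Then $\dbar u_\nu=0$. The remainder $(-w_\nu,u_\nu)$ is orthogonal to $G$, which means that $\dbar^*_\nu u_\nu=w_\nu$ on $B$. The Pythagorean theorem gives
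\begin{equation}\label{eq-pyth}
\|u_\nu\|_\nu^2+2\|w_\nu\|_\nu^2+\|\dbar w_\nu\|_\nu^2=\|u\|_\nu^2\leq\|u\|_{h,B}^2.
\end{equation}
In particular, $(w_\nu,\dbar w_\nu)$ is bounded for the norm defined by $\varphi_1$. We pass to a subsequence that converges weakly to some $(w,\dbar w)\in G$.

By \eqref{eq-pyth} and Lemma \ref{lem-fatou}, both $w$ and $\dbar w$ are $L^2$ with respect to $h$. So the extension of $w$ by zero lies in $\D^{q-1}_h$, and $\dbar w$ is orthogonal to $u$ by \eqref{eq-harm}. Using Lemma \ref{lem-fatou} again, we obtain
\[
\|u\|_{h,B}\leq\|u-\dbar w\|_{h,B}\leq\liminf\|u_\nu\|_\nu.
\]
Together with \eqref{eq-pyth}, this forces $\|w_\nu\|_\nu\to0$ and $\|\dbar w_\nu\|_\nu\to0$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmB}]
We prove an inequality on each ball and then add these inequalities.

\setcounter{step}{0}
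\begin{step}[The inequality on a ball]
Let $B$ be as in Section \ref{sec3}, and let $\theta$ be a smooth real function with compact support in $B$. We claim that $D'^*(\theta u)\in L^{n-1,q}_h$ and
\begin{equation}\label{eq-local}
\|D'^*(\theta u)\|_h^2+\lla\theta^2\gamma\wedge\Lambda u,u\rra_h
\leq\|(\partial\theta)^*u\|_h^2.
\end{equation}

Take $\varphi_\nu$ and $u_\nu$ from Lemma \ref{lem-approx}. Convolving the inequality $\deldel\varphi\geq\gamma$ gives $\deldel\varphi_\nu\geq\gamma_\nu$, where $\gamma_\nu$ is the coefficientwise convolution of $\gamma$. We apply Lemma \ref{lem-bkn} to $\theta u_\nu$ and the metric $e^{-\varphi_\nu}$. By \eqref{eq-eigen} and \eqref{eq-leibniz}, we get
\begin{equation}\label{eq-nu}
\begin{split}
&\|D'^*(\theta u_\nu)\|_\nu^2+\lla\theta^2\gamma_\nu\wedge\Lambda u_\nu,u_\nu\rra_\nu\\
&\qquad\leq\|\dbar\theta\wedge u_\nu\|_\nu^2
+\|\theta\,\dbar^*_\nu u_\nu-(\dbar\theta)^*u_\nu\|_\nu^2.
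\end{split}
\end{equation}
By $\|u-u_\nu\|_\nu\to0$ and dominated convergence,
\[
e^{-\varphi_\nu/2}u_\nu\to e^{-\varphi/2}u\quad\text{strongly in }L^2(B).
\]
Moreover, $\gamma_\nu\to\gamma$ uniformly on $B$, and $\|\dbar^*_\nu u_\nu\|_\nu\to0$. Hence the second term on the left of \eqref{eq-nu} tends to $\lla\theta^2\gamma\wedge\Lambda u,u\rra_h$, and the right-hand side tends to
\[
\|\dbar\theta\wedge u\|_h^2+\|(\dbar\theta)^*u\|_h^2=\|(\partial\theta)^*u\|_h^2,
\]
where we used \eqref{eq-clifford}. Finally, $u_\nu\to u$ in $L^2(B)$ and $D'^*$ does not depend on $\nu$, so $D'^*(\theta u_\nu)\to D'^*(\theta u)$ as currents. The claim follows from Lemma \ref{lem-fatou}.
\end{step}

\begin{step}[Summation]
Cover $X$ by finitely many such balls $B_j$. Choose smooth real functions $\chi_j$ with compact support in $B_j$ and no common zero, and put $\theta_j:=\chi_j/(\sum_k\chi_k^2)^{1/2}$. Then
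\[
\sum_j\theta_j^2=1\quad\text{and}\quad\sum_j\theta_j\,\partial\theta_j=0.
\]
By Step 1 and \eqref{eq-leibniz}, each $\theta_jD'^*u$ lies in $L^{n-1,q}_h$, and hence so does $D'^*u=\sum_j\theta_j^2D'^*u$. When we expand $|\theta_jD'^*u-(\partial\theta_j)^*u|_h^2$ and sum over $j$, the cross terms cancel pointwise. Therefore
\[
\sum_j\|D'^*(\theta_ju)\|_h^2=\|D'^*u\|_h^2+\sum_j\|(\partial\theta_j)^*u\|_h^2.
\]
We add the inequalities \eqref{eq-local} for $\theta=\theta_j$ and subtract the finite number $\sum_j\|(\partial\theta_j)^*u\|_h^2$ from both sides. What remains is
$\|D'^*u\|_h^2+\lla\gamma\wedge\Lambda u,u\rra_h\leq0$.
\end{step}
This proves Theorem \ref{thmB}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thmA}]
The zero set of $s$ has measure zero. So the case $q=0$ is clear, and we may assume that $1\leq q\leq n$. By Lemma \ref{lem-dolbeault}, a class in the kernel of \eqref{eq-map} has an $h$-harmonic representative $u$, and
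\[
su=\dbar v\quad\text{for some }v\in\D^{q-1}_{hh_M}.
\]
We will show that $u=0$. Put $\rho:=|s|^2_{h_M}$ and $\beta:=\ii\Theta_{h_M}(M)$. After scaling $s$, we may assume that $\rho\leq1$. Then
\[
\ii\Theta_h(F)-t\rho\beta=(1-\rho)\ii\Theta_h(F)+\rho\big(\ii\Theta_h(F)-t\beta\big)\geq0.
\]
Thus Theorem \ref{thmB} applies both to $\gamma=0$ and to $\gamma=t\rho\beta$. The first choice gives $D'^*u=0$. With \eqref{eq-kahler} and the second choice, we obtain
\begin{equation}\label{eq-two}
\dbar\Lambda u=0\quad\text{and}\quad\lla\rho\beta\wedge\Lambda u,u\rra_h\leq0.
\end{equation}

\setcounter{step}{0}
\begin{step}[The first test form]
We show that $(\dbar\rho)^*u=0$ almost everywhere.

Put $w:=-\ii\partial\rho\wedge\Lambda u$. By \eqref{eq-two}, we have $\dbar w=\deldel\rho\wedge\Lambda u$. Since $\rho$ is smooth, $w$ lies in $\D^{q-1}_h$, and \eqref{eq-harm} gives
\[
\lla\deldel\rho\wedge\Lambda u,u\rra_h=0.
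\]
Where $s\neq0$, we have $\deldel\log\rho=-\beta$, that is,
\[
\rho^{-1}\ii\partial\rho\wedge\dbar\rho=\deldel\rho+\rho\beta.
\]
By \eqref{eq-rankone} and \eqref{eq-two}, it follows that
\[
\int_{\{s\neq0\}}\rho^{-1}|(\dbar\rho)^*u|_h^2\,dV_\omega
=\lla\rho\beta\wedge\Lambda u,u\rra_h\leq0.
\]
Hence the integrand vanishes almost everywhere.
\end{step}

\begin{step}[The second test form]
Let $\sigma:=\langle\bullet,s\rangle_{h_M}$. This is a smooth section of $M^{-1}$ with $\sigma s=\rho$, and so $s\,\dbar\sigma=\dbar\rho$. On $X$ we have
\[
\dbar(\sigma v)=\rho u+\dbar\sigma\wedge v.
\]
Since $\sigma$ and $\dbar\sigma$ are bounded, $\sigma v$ lies in $\D^{q-1}_h$. Where $s\neq0$, the last term equals $\dbar\rho\wedge(v/s)$, so by Step 1 it is pointwise orthogonal to $u$ almost everywhere. Now \eqref{eq-harm} gives
\[
0=\lla\dbar(\sigma v),u\rra_h=\int_X\rho\,|u|_h^2\,dV_\omega.
\]
\end{step}
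Since $\rho>0$ almost everywhere, $u=0$. This proves Theorem \ref{thmA}, and with it Theorem \ref{thm-fm}.
\end{proof}

\section{Nakano semipositive twists}\label{sec6}

The same proof gives the version with vector bundle coefficients in \cite[Section 6]{fm}.

\begin{thm}
Theorem \ref{thmA} remains true with $K_X\otimes E$ in place of $K_X$, for any holomorphic vector bundle $E$ on $X$ with a smooth Nakano semipositive metric $h_E$.
\end{thm}

\begin{proof}
We use $E\otimes F$-valued forms and the metrics $h_E\otimes h$ and $h_Ee^{-\varphi_\nu}$, on charts where $E$ is also trivial. The local exactness in Lemma \ref{lem-dolbeault} is checked componentwise. Formulas \eqref{eq-eigen}--\eqref{eq-leibniz} and Lemma \ref{lem-bkn} hold for any Hermitian holomorphic vector bundle. The curvature term in Lemma \ref{lem-bkn} acquires the summand $\lla\ii\Theta_{h_E}(E)\wedge\Lambda a,a\rra$, which is nonnegative on $(n,q)$-forms by Nakano semipositivity \cite[Chapter VII, \S7]{dem-book}. Hence \eqref{eq-nu} still holds, and the rest of Sections \ref{sec3}--\ref{sec5} is unchanged.
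\end{proof}

\end{document}
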